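\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\sign}{sign}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cov}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that Las Vergnas' strong map conjecture fails on realizable oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Las Vergnas conjectured that every strong map of oriented matroids factors into extensions and contractions. Richter-Gebert refuted this with a non-realizable example. Wu then found a counterexample $\M_1\to\M_2$ with $\M_1$ realizable of rank $4$ on $8$ elements and $\M_2$ of rank $2$, and verified it by computer. We prove Wu's theorem with a new example, which needs neither computer search nor case analysis. An oriented matroid of rank $3$ between $\M_1$ and $\M_2$ would attach a sign to each side of a skew quadrilateral, and this sign is reversed on going once around. As a supplement, we verify Wu's original example by hand.
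\end{abstract}

\section{Background}

Every strong map of ordinary matroids is an extension followed by a contraction \cite{Higgs}. Las Vergnas conjectured the same for oriented matroids (see \cite[Section 7.7]{BLSWZ} for strong maps in this setting). The first counterexample, due to Richter-Gebert \cite{RG}, starts from a non-realizable oriented matroid. The realizable case matters for combinatorial Grassmannians, where it governs the surjectivity of the map from the combinatorial Stiefel space \cite{MZ}. Wu \cite{Wu} settled this case with the following theorem.

\begin{theorem}[Wu]\label{main}
There is a strong map $\M_1\to\M_2$ of corank $2$, with $\M_1$ realizable of rank $4$ on $8$ elements, that cannot be factored into extensions and contractions.
\end{theorem}

Wu shows that no oriented matroid of rank $3$ lies between his $\M_1$ and $\M_2$. He makes such an intermediate uniform by perturbation, and restricts it to six elements. He then uses a characterization of uniform oriented matroids by their topes to test $184{,}756$ candidates by computer. We know of no other earlier proof. The closest recent work is by Eur \cite{Eur}, who gives valuated matroids of ranks $4$ and $2$ on eight elements with no intermediate of rank $3$. His proof, by hand, derives three incompatible inequalities between valuations, and does not treat oriented matroids.

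We keep two ideas of Wu, both of which also appear in \cite{Eur}: the ground set consists of four pairs, and the aim is to exclude an intermediate of rank $3$. The example and the obstruction are different. We put the pairs on four lines with consecutive lines coplanar, a pattern familiar from the V\'amos matroid. Each coplanarity gives an equation between two signs, and the four equations force all the signs to vanish. Non-uniform intermediates need no separate treatment.

Our $\M_1$ and $\M_2$ are both realizable. Unlike Wu's, they are not uniform, which Theorem \ref{main} does not require. Section \ref{alt} shows that Wu's uniform example can also be checked by hand; the proof of Theorem \ref{main} does not use that section.

\section{Oriented Matroids}

We follow \cite{BLSWZ}. The set of covectors of an oriented matroid $\M$ is written $\cov(\M)$. If $\M$ is realized by real vectors, its covectors are the sign patterns that linear forms take on these vectors. We use three standard facts from \cite[Chapter 3]{BLSWZ}.

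\begin{enumerate}
\item[(F1)] The covectors are the compositions of cocircuits, and they are closed under composition and negation. A set has rank smaller than the rank of $\M$ if and only if some non-zero covector vanishes on it.
\item[(F2)] Let $\N$ have rank $3$ and chirotope $\chi$, so that $\chi$ is an alternating function with values in $\{-1,0,1\}$. For distinct elements $e,f$, the signed vector $\chi(e,f,\cdot)$ is a covector. It is zero if and only if $\{e,f\}$ is dependent. If it is non-zero, then up to sign it is the only non-zero covector vanishing at $e$ and $f$.
\item[(F3)] The covectors of a restriction $\K|E$ are the restrictions to $E$ of the covectors of $\K$. Those of a contraction $\K/u$ are the covectors of $\K$ that vanish at $u$, with this coordinate removed. For $u\notin E$, the ranks satisfy $r_{\K/u}(E)=r_{\K}(E\cup\{u\})-r_{\K}(\{u\})$.
\end{enumerate}

For oriented matroids on a common ground set $E$, there is a \emph{strong map} $\M_1\to\M_2$ if $\cov(\M_2)\subseteq\cov(\M_1)$. By (F1), it is enough that every cocircuit of $\M_2$ be a covector of $\M_1$. The \emph{corank} of the map is the difference of the ranks.

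The map is \emph{factorizable} if there is a sequence $\M_1=\K_0,\K_1,\dots,\K_m=\M_2$ in which each term arises from the previous one by a single-element extension or by contracting an element outside $E$. The steps may come in any order, and the $\K_j$ need not be realizable.

\section{Construction and Verification of the Counterexample}

Let $E$ be the union of four disjoint pairs $P_i=\{a_i,b_i\}$, $1\le i\le4$. Let $\M_1$ be realized by the following vectors of $\mathbb{R}^4$, which we identify with the elements of $E$:
\[
\begin{array}{c|rr|rr|rr|rr}
 &a_1&b_1&a_2&b_2&a_3&b_3&a_4&b_4\\ \hline
x_1&2&1&0&0&0&0&-1&-2\\
x_2&1&2&2&1&0&0&0&0\\
x_3&0&0&1&2&2&1&0&0\\
x_4&0&0&0&0&1&2&2&1
\end{array}
\]
The set $P_1\cup P_3$ is a basis, so $\M_1$ has rank $4$. The vectors satisfy
\begin{equation}\label{rel}
2b_i+b_{i+1}=a_i+2a_{i+1}\quad(i=1,2,3),\qquad 2b_4-b_1=a_4-2a_1 .
\end{equation}

Let $\M_2$ be the oriented matroid of rank $2$ realized by sending both elements of $P_j$ to $(1,j)$. Its cocircuits are $\pm X_1,\dots,\pm X_4$, where $X_i$ equals $\sign(j-i)$ on $P_j$. These are covectors of $\M_1$, because $X_i$ is the sign pattern of the $i$th row below:
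\[
\begin{array}{r|rr|rr|rr|rr}
 &a_1&b_1&a_2&b_2&a_3&b_3&a_4&b_4\\ \hline
x_3+x_4&0&0&1&2&3&3&2&1\\
x_4-x_1&-2&-1&0&0&1&2&3&3\\
-x_1-x_2&-3&-3&-2&-1&0&0&1&2\\
-x_2-x_3&-1&-2&-3&-3&-2&-1&0&0
\end{array}
\]
Hence $\M_1\to\M_2$ is a strong map of corank $2$.

The following picture motivates the proof but is not used in it. The eight points trisect the sides of the path $3e_1,\,3e_2,\,3e_3,\,3e_4,\,-3e_1$, which closes up in projective space to a skew quadrilateral. Think of an intermediate of rank $3$ as a planar configuration lying over $\M_2$, with each pair on a vertical line. Which of $a_i,b_i$ is higher determines the answer for the next pair. After one trip around the quadrilateral the answer is reversed, as on a M\"obius band.

We begin with the reduction to rank $3$, which is Wu's (see also \cite[Remark 2.1]{Eur}).

\begin{lemma}\label{reduce}
If a strong map $\M_1\to\M_2$ from rank $4$ to rank $2$ is factorizable, then there is an oriented matroid $\N$ of rank $3$ with $\M_1\to\N\to\M_2$.
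\end{lemma}

\begin{proof}
Consider the restrictions $\K_j|E$ along a factorization. An extension leaves the restriction unchanged. By (F3), a contraction adds no covector to it and lowers its rank by at most one. So some $\K_j|E$ has rank $3$, and $\cov(\M_2)\subseteq\cov(\K_j|E)\subseteq\cov(\M_1)$.
\end{proof}

\begin{lemma}\label{key}
For $\M_1$ and $\M_2$ as constructed above, no oriented matroid $\N$ of rank $3$ satisfies $\M_1\to\N\to\M_2$.
\end{lemma}

\begin{proof}
Suppose that $\N$ does, and let $\chi$ be its chirotope. Each $X_i$ is a non-zero covector of $\N$ vanishing on $P_i$. By (F2),
\[
\chi(a_i,b_i,\cdot)=\eps_iX_i\qquad\text{for some }\eps_i\in\{-1,0,1\}.
\]
For $i<j$, the covector $\chi(a_i,a_j,\cdot)$ of $\N$ is also a covector of $\M_1$. It is therefore the sign pattern of a linear form $\varphi$ with $\varphi(a_i)=\varphi(a_j)=0$. Since $\chi$ is alternating,
\[
\sign\varphi(b_i)=-\chi(a_i,b_i,a_j)=-\eps_i,\qquad
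\sign\varphi(b_j)=\chi(a_j,b_j,a_i)=-\eps_j .
\]
Apply $\varphi$ to \eqref{rel}. For $j=i+1$ we get $2\varphi(b_i)=-\varphi(b_j)$, and for $(i,j)=(1,4)$ we get $2\varphi(b_4)=\varphi(b_1)$. Thus
\[
\eps_1=-\eps_2=\eps_3=-\eps_4\qquad\text{and}\qquad\eps_4=\eps_1,
\]
so every $\eps_i$ is zero.

In particular $P_1$ and $P_3$ are dependent in $\N$, so their union has rank at most $2$ in $\N$. By (F1), a non-zero covector of $\N$ vanishes on $P_1\cup P_3$. But this is also a covector of $\M_1$, in which $P_1\cup P_3$ is a basis. This is a contradiction.
\end{proof}

Lemmas \ref{reduce} and \ref{key} prove Theorem \ref{main}.

\subsection{Wu's alternating example}\label{alt}

Let $\A$ be the alternating oriented matroid of rank $4$ on $\{1,\dots,8\}$, realized by $x\mapsto(1,x,x^2,x^3)$. Its circuits are the signed vectors with five non-zero entries of alternating sign. Let $\B$ be realized by $x\mapsto(1,\sigma(x))$, where $\sigma=(1\,2)(3\,4)(5\,6)(7\,8)$. Its cocircuits are $\pm W_e$, where $W_e(x)=\sign(\sigma(x)-\sigma(e))$. As $W_e$ is the sign pattern of the cubic $(x-e)^2\bigl(x-e+\tfrac32(-1)^e\bigr)$, there is a strong map $\A\to\B$. This is the map of \cite{Wu}.

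Call a list of signs \emph{balanced} if it is all zero or contains both $1$ and $-1$. We need two more facts from \cite[Sections 3.4 and 3.5]{BLSWZ}. First, the entrywise product of a circuit and a covector is balanced. Second, in rank $3$ and for distinct elements $a,b,c,u$, the signed vector $D_u$ with entries
\[
\chi(b,c,u),\quad-\chi(a,c,u),\quad\chi(a,b,u),\quad-\chi(a,b,c)
\]
at $a,b,c,u$ respectively, and zeros elsewhere, is a circuit or is zero.

\begin{proposition}
No oriented matroid $\N$ of rank $3$ satisfies $\A\to\N\to\B$.
\end{proposition}

\begin{proof}
Suppose that $\N$ does, with chirotope $\chi$. Take odd elements $a<b<c$, write $x'=x+1$, and put $t=\chi(a,b,c)$ and
\[
\begin{aligned}
s_1&=\chi(a,a',b),& s_2&=\chi(a,b,b'),& s_3&=-\chi(b,b',c),\\
s_4&=-\chi(b,c,c'),& s_5&=-\chi(a,c,c'),& s_6&=\chi(a,a',c).
\end{aligned}
\]
The covectors of $\N$ are covectors of $\A$, and each $W_e$ is a covector of $\N$. So each product in the following table is balanced. Circuits of $\A$ are taken with first sign $+$, and all entries not listed are zero.
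\[
\begin{array}{c|c|c|c}
\text{covector}&\text{multiplied by}&\text{at}&\text{product}\\ \hline
\chi(a,b,\cdot)&\text{circuit of $\A$ on }a,a',b,b',c&c,\,a',\,b'&t,\ s_1,\ -s_2\\
W_b&D_{b'}&b',\,c,\,a&t,\ s_2,\ -s_3\\
\chi(b,c,\cdot)&\text{circuit of $\A$ on }a,b,b',c,c'&a,\,b',\,c'&t,\ s_3,\ -s_4\\
W_c&D_{c'}&c',\,a,\,b&t,\ s_4,\ -s_5\\
\chi(c,a,\cdot)&\text{circuit of $\A$ on }a,a',b,c,c'&b,\,c',\,a'&t,\ s_5,\ -s_6\\
W_a&D_{a'}&a',\,b,\,c&t,\ s_6,\ -s_1
\end{array}
\]
With indices modulo $6$, a descent $s_k>s_{k+1}$ thus forces $t=-1$, and an ascent forces $t=1$. A non-constant cyclic sequence has both, so $s_1=\dots=s_6$.

This common value is not zero. Otherwise the covector $\chi(a,b,\cdot)$ of $\A$ would vanish on the basis $\{a,a',b,b'\}$, and hence everywhere. Then $\{a,b\}$ would contain a circuit of $\N$, whose product with $W_a$ or $W_b$ would not be balanced.

We finish as Wu does, by looking at $\{1,2,5,6\}$ in two ways. For $(a,b,c)=(1,3,5)$, the equality $s_6=s_5$ gives $\chi(1,2,5)=-\chi(1,5,6)\neq0$. For $(a,b,c)=(1,5,7)$, the equality $s_1=s_2$ gives $\chi(1,2,5)=\chi(1,5,6)$, a contradiction.
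\end{proof}

By Lemma \ref{reduce}, the map $\A\to\B$ is not factorizable either.

\end{document}
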